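\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\bar{\mu}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Reaction-diffusion equations with non-Lipschitz jumps]{Sharp
conditions for the well-posedness of stochastic reaction-diffusion
equations with non-Lipschitz multiplicative Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
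We prove well-posedness in $L_1$ for semilinear stochastic evolution
equations with a monotone reaction term of arbitrary growth and
multiplicative Poisson noise whose coefficient need not be locally
Lipschitz, of linear growth, or square integrable. The noise is
subject to three integral tests, which concern its modulus of
continuity, its growth relative to the reaction term, and the extent to
which its jumps reverse order. Each test is shown to be necessary.
Uniqueness holds among the mild solutions that satisfy It\^o's
inequality for convex functions, and an example shows that it can fail
among all mild solutions.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to determine how irregular, and how large, the noise
coefficient may be in the equation
\begin{equation}\label{eq:main}
du(t)+Au(t)\,dt+f(u(t))\,dt=\eta u(t)\,dt
+\int_Z G(t,z,u(t-))\,\m(dt,dz),\qquad u(0)=x.
\end{equation}
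Here $-A$ generates a semigroup of positive contractions on $L_1(D)$
and $L_\infty(D)$, $\m$ is a compensated Poisson measure with intensity
$dt\otimes m$, and $f$ and $G$ are superposition operators, with $f$
continuous and nondecreasing.

Marinelli and R\"ockner \cite[Thm.~12]{MR} proved that \eqref{eq:main}
has a unique generalized solution, i.e.\ a limit of mild solutions with
regularized data, if $f$ grows polynomially, $x$ is square integrable,
and $G$ is globally Lipschitz with values in $L_2(Z,m)$. Much of the
later work has dealt with the drift. Marinelli and Scarpa \cite{MS}
allow monotone graphs of arbitrary growth, under a symmetry condition,
for coercive variational operators $A$ and semimartingale noise with a
Lipschitz coefficient. See also \cite{M18,M25} for Wiener noise and
\cite{BP} for additive L\'evy noise. The variational theories of
\cite{BGV,BLZ} replace global Lipschitz continuity by local Lipschitz or
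local monotonicity conditions and coercivity in a Hilbert norm. They
rely on second moments of the compensated jumps and do not cover
general H\"older coefficients. For trace class Gaussian noise and a
reaction term of degree $d$, Salins \cite{Sal} proved non-explosion when
the variance of the noise grows like $|r|^{q}$ with $q<d+1$.

H\"older coefficients are much better understood for scalar equations.
There the method of Yamada and Watanabe \cite{YW} was extended to
order-preserving jumps by Fu and Li \cite{FL}, Li and Mytnik \cite{LM},
and Li and Pu \cite{LP}. For the heat equation with stable noise there
are results of this type in \cite{XY,YZ}, which depend on the heat
kernel (the noise in \cite{YZ} is white in space, a case that we do not
consider). Integrable initial data have been treated for other
stochastic PDEs by means of renormalized solutions \cite{BM,SZ}.

To describe our results, suppose for simplicity that $G=G(z,r)$ is
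square integrable in $z$, and consider the conditions
\begin{align*}
\int_Z|G(z,r)-G(z,s)|^2\,m(dz)&\leq N_R\,\kappa(|r-s|),&&|r|,|s|\leq R,\\
\int_Z|G(z,r)|^2\,m(dz)&\leq\kappa(1+|r|)\big(1+|r|+|f(r)|\big),&&r\in\erre,\\
\int_Z\big(r+G(z,r)-s-G(z,s)\big)^-\,m(dz)&\leq\rho(r-s),&&r>s,
\end{align*}
where $\kappa(y)/y$ is slowly varying and $\rho$ is concave. The last
condition is automatic if the jumps preserve order, and it holds with
linear $\rho$ if $G$ is Lipschitz. We prove the following.

a) Equation \eqref{eq:main} is well posed for all integrable initial
data, with no growth condition on $f$ and no smoothing or compactness
assumption on $A$, provided that
\begin{equation}\label{eq:tests}
\int_0^1\frac{dy}{\kappa(y)}=\infty,\qquad
\int_1^\infty\frac{dy}{\kappa(y)}=\infty,\qquad
\int_0^1\frac{dy}{\rho(y)}=\infty
\end{equation}
(Theorem \ref{thm:main}). The solution is a mild solution, not only a
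generalized one. For instance, if $f(r)=|r|^{d-1}r$, the variance of the
noise may be of order $|r|^{d+1}\log|r|$, with any constant. The
hypotheses of Section \ref{sec:wp} also include noise without second
moments. For spectrally positive $\alpha$-stable noise with coefficient
$|r|^q\sgn r$ they give the range $1-1/\alpha\leq q\leq1+(d-1)/\alpha$,
in every space dimension.

b) If any one of the three integrals converges, well-posedness fails
for some coefficients in the corresponding class (Theorem
\ref{thm:sharp}). For the second integral this happens for every
reaction term.

c) Uniqueness holds in a class of mild solutions that we call
admissible. It contains every mild solution for which
$|G(u)|^2\wedge|G(u)|$ is almost surely integrable. Uniqueness among all
$L_1$-valued mild solutions is false, even for $f=0$, $x=0$ and
Lipschitz $G$ (Proposition \ref{prop:class}).

In contrast to \cite{MS}, we do not treat multivalued $f$ or nonlocal
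$G$. Our assumption on $A$ is not the same as that of \cite{MR}; the two
are compared in Remark \ref{rmk:MR}.

The main tool is a sequence of convex functions of two variables (Lemma
\ref{lm:two}). It combines the Yamada--Watanabe approximation of $|r-s|$
with an analogous construction at infinity. Convexity disposes of $A$,
as in \cite{BS}, and the part at infinity replaces the stopping times of
the scalar theory, which are of no use when solutions are unbounded in
space. The notion of admissibility is modelled on B\'enilan's integral
solutions \cite{Ben} and on stochastic entropy solutions \cite{BKM}. For
$f=0$, the second test in \eqref{eq:tests} corresponds to the known
criterion for a driftless diffusion to be a true martingale \cite{Kot}.

Section \ref{sec:wp} contains the well-posedness theory and Section
\ref{sec:opt} the counterexamples. Two auxiliary lemmas are proved in
the Appendix.

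We write $a\lesssim b$ if $a\leq Nb$ for a constant $N$, and
$H\star\m(t):=\int_0^t\!\int_Z H\,d\m$. A real predictable function $H$
is $\m$-integrable if $(H^2\star\mu)^{1/2}$ is locally integrable
\cite[\S II.1d]{JS}. For a differentiable function $\Psi$ on $\erre$ or
$\erre^2$ and a function $\gamma$ on $Z$ we set
\[
B_\Psi(r,y):=\Psi(r+y)-\Psi(r)-\nabla\Psi(r)\cdot y,\qquad
\Theta(y):=|y|^2\wedge|y|,\qquad [\gamma]:=\int_Z\Theta(\gamma)\,dm .
\]
Note that $\Theta(y+y')\leq4\Theta(y)+4\Theta(y')$.

\section{Well-posedness}\label{sec:wp}
Fix $T>0$ and a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t),\P)$ with the usual conditions and
predictable $\sigma$-field $\mathcal P$. Let $m$ be a $\sigma$-finite
measure on a standard Borel space $Z$, let $\mu$ be an
$(\mathcal F_t)$-Poisson measure with intensity $dt\otimes m$, and let
$\m:=\mu-dt\otimes m$. Let $(D,\mathcal D,\nu)$ be a probability space
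such that $L_1(D)$ is separable. We write $L_q$ for $L_q(D)$,
$|\cdot|_q$ for its norm, and
$\mathbb L_q:=L_q(\Omega,\mathcal F_0;L_q)$.

The set $\cQ:=\Omega\times[0,T]\times D$ carries the $\sigma$-field
$\mathcal P\otimes\mathcal D$ and the measure $\P\otimes dt\otimes\nu$,
and $\|\cdot\|$ is the norm of $L_1(\cQ)$. Convergence in measure and
uniform integrability refer to $\cQ$. When an adapted c\`adl\`ag
$L_1$-valued process $u$ is regarded as a function on $\cQ$, a
measurable version of $u(t-)$ is meant. We assume throughout that
\begin{itemize}
\item[(A)] $-A$ generates a strongly continuous semigroup $S$ of
positive contractions on $L_1$, and $S(t)1\leq1$ for all $t$.
\end{itemize}
Then $S$ is also a strongly continuous contraction semigroup on $L_2$.
Every symmetric sub-Markovian semigroup satisfies (A), and so do
measure-preserving transport semigroups and the identity.

\subsection{Additive noise}
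Let $v_0\in\mathbb L_1$, $\beta\in L_1(\cQ)$, and let $\gamma$ be a
measurable function on $\cQ\times Z$ with $[\gamma]\in L_1(\cQ)$. The
\emph{It\^o process with data} $(v_0,\beta,\gamma)$ is
\[
v(t)=S(t)v_0+\int_0^tS(t-s)\beta(s)\,ds
+\int_0^t\!\!\int_ZS(t-s)\gamma(s,z)\,\m(ds,dz).
\]
The contribution of $\gamma\one_{\{|\gamma|\leq1\}}$ is a stochastic
convolution in $L_2$, to which the maximal inequality of \cite{Kote}
applies. The contribution of $\gamma\one_{\{|\gamma|>1\}}$ is a pathwise
Bochner integral in $L_1$. Hence $v$ is c\`adl\`ag in $L_1$, depends
linearly on the data, and satisfies
\begin{equation}\label{eq:max}
\E\sup_{t\leq T}|v(t)|_1\lesssim
\E|v_0|_1+\|\beta\|+\|[\gamma]\|+\|[\gamma]\|^{1/2}.
\end{equation}

An \emph{entropy with constant $K$} is a convex function $\Psi$ on
$\erre$ or $\erre^2$, minimal at the origin, whose gradient is bounded
by $K$ and $K$-Lipschitz. We put
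\[
\Gamma_\Psi(r;\beta,\gamma):=\nabla\Psi(r)\cdot\beta
+\int_ZB_\Psi(r,\gamma(z))\,m(dz).
\]
Since $|\nabla\Psi(r+y)-\nabla\Psi(r)|\leq2K(1\wedge|y|)$, we have, for
$0<\lambda\leq1$,
\begin{equation}\label{eq:pert}
0\leq B_\Psi(r,y)\leq2K\Theta(y),\qquad
|B_\Psi(r,y+e)-B_\Psi(r,y)|\leq4K\big(\lambda\Theta(y)+\lambda^{-1}\Theta(e)\big).
\end{equation}
Together with dominated convergence this gives, for $[\gamma]<\infty$,
\begin{equation}\label{eq:cont}
r_n\to r,\quad\beta_n\to\beta,\quad[\gamma_n-\gamma]\to0
\quad\Longrightarrow\quad
\Gamma_\Psi(r_n;\beta_n,\gamma_n)\to\Gamma_\Psi(r;\beta,\gamma).
\end{equation}

\begin{lemma}\label{lm:ito}
Let $v$ be an It\^o process, or a pair of It\^o processes, with data
$(v_0,\beta,\gamma)$. For every entropy $\Psi$ and every stopping time
$\tau\leq T$,
\[
\E\int_D\Psi(v(\tau))\,d\nu\leq\E\int_D\Psi(v_0)\,d\nu
+\E\int_0^\tau\!\!\int_D\Gamma_\Psi(v;\beta,\gamma)\,d\nu\,dt .
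\]
Moreover, almost surely, $v(s)-v(s-)=\gamma(s,z)$ at every atom $(s,z)$
of $\mu$.
\end{lemma}
\begin{proof}
We may assume $\Psi(0)=0$. Then $\Psi\geq0$, and $\Psi$ is the supremum
of countably many functions $y\mapsto a\cdot y-c$ with $c\geq0$. By (A),
\[
a\cdot S(t)w-c\leq S(t)(a\cdot w-c)\leq S(t)\Psi(w).
\]
Thus $J(w):=\int_D\Psi(w)\,d\nu$, which is of class $C^1$ on $L_2$ (or
$L_2\times L_2$), satisfies $J(S(t)w)\leq J(w)$. It follows that
$\ip{Aw}{\nabla\Psi(w)}\geq0$ for $w$ in the domain of $A$ in $L_2$.

Suppose first that the data are bounded in the graph norm of this
domain and that $\gamma$ vanishes outside a set of finite $m$-measure.
Then $v$ has finitely many jumps, which are as stated, and between them
it solves $v'=-Av+\beta-\int_Z\gamma\,dm$ in the strong sense. The
inequality follows by applying the chain rule to $J(v)$, dropping the
term containing $A$, and compensating the sum over the jumps.

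In general, truncate the data, restrict $\gamma$ to sets of finite
measure, and apply $(I+\varepsilon A)^{-1}$. This gives data of the
above kind with
$\E|v_{0n}-v_0|_1+\|\beta_n-\beta\|+\|[\gamma_n-\gamma]\|\to0$. By
\eqref{eq:max}--\eqref{eq:cont}, $\E\sup_t|v_n(t)-v(t)|_1\to0$, and
$\Gamma_\Psi(v_n;\beta_n,\gamma_n)$ is uniformly integrable and
converges in measure to $\Gamma_\Psi(v;\beta,\gamma)$. This proves the
inequality. Along a subsequence, $\gamma_n(s,z)\to\gamma(s,z)$ in $L_1$
outside a predictable $\P\otimes ds\otimes m$-null set. Such a set
almost surely contains no atom of $\mu$, which proves the last claim.
\end{proof}

\subsection{Multiplicative noise}
Let $\eta\in\erre$, and let $f:\cQ\times\erre\to\erre$ and
$G:\cQ\times Z\times\erre\to\erre$ be measurable. We display only the
last variable, and we set $F(r):=\eta r-f(r)$. We assume that
\begin{itemize}
\item[(F)] $f$ is continuous and nondecreasing in $r$, and
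$f(r)\in L_1(\cQ)$ for every $r\in\erre$.
\end{itemize}
By a \emph{pair of moduli} $(\kappa,\rho)$ we mean the following:
$\kappa(y)=y\ell(y)$, where $\ell:(0,\infty)\to[1,\infty)$ is
continuous, nonincreasing on $(0,1]$, and slowly varying at $0$ and at
$\infty$; and $\rho:[0,\infty)\to[0,\infty)$ is continuous, concave,
nondecreasing, and vanishes exactly at $0$. Potter's bounds
\cite[Thm.~1.5.6]{BGT} give, for each $\delta>0$,
\begin{equation}\label{eq:potter}
\ell(a)/\ell(y)\leq N(\delta)\,(y/a\vee a/y)^\delta,\qquad a,y>0 .
\end{equation}
Fix $p\in(1,2]$ and set
\[
\Theta_a(y):=y^2\wedge\big(a^{2-p}|y|^p\big),\qquad
O(r,y):=\big((r+y)\sgn r\big)^- .
\]
Thus $\Theta_a(y)=y^2$ if $p=2$, and $O(r,y)$ is the amount by which a
jump from $r$ to $r+y$ overshoots the origin. We assume that there are
$\theta\in[0,1)$, $1\leq h\in L_1(0,T)$, and nonnegative
$b,b_R\in L_1(\cQ)$, $R>0$, such that, with
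\[
W(r):=b+h(1+|r|)+|f(r)|,
\]
the following hold on $\cQ$ for all $r\neq s$:
\begin{align}
\int_Z\Theta_{|r-s|}\big(G(r)-G(s)\big)\,dm&\leq b_R\,\kappa(|r-s|)
\qquad\text{if }|r|,|s|\leq R,\tag{G1}\\
\int_Z\Theta_{1+|r|}\big(G(r)\big)\,dm&\leq\kappa(1+|r|)\,W(r),\tag{G2}\\
2\int_ZO\big(r-s,G(r)-G(s)\big)\,dm&\leq\theta|f(r)-f(s)|+h\rho(|r-s|).\tag{G3}
\end{align}
A constant factor in (G2) can be absorbed into $\kappa$. We may suppose
that $b\geq|f(0)|$, so that $W(0)\leq2W(r)$. By (F),
$\sup_{|r|\leq R}W(r)$ is integrable for each $R$. Unless otherwise
indicated, constants in this section depend only on $\kappa$, $\rho$,
$p$, $\theta$, $\eta$ and $\int_0^Th\,dt$.

\begin{defi}
Let $x\in\mathbb L_1$. An adapted c\`adl\`ag $L_1$-valued process $u$ is
a \emph{mild solution} of \eqref{eq:main} if
$\sup_t\E|u(t)|_1+\|f(u)\|<\infty$, if $G(s,z,u(s-))\in L_1$ for a.a.\
$(\omega,s,z)$, and if, for all $t\leq T$ and $\varphi\in L_\infty$,
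\begin{multline}\label{eq:mild}
\ip{u(t)}{\varphi}=\ip{S(t)x}{\varphi}+\int_0^t\ip{S(t-s)F(u(s))}{\varphi}\,ds\\
+\int_0^t\!\!\int_Z\ip{S(t-s)G(s,z,u(s-))}{\varphi}\,\m(ds,dz)
\end{multline}
almost surely, the last integrand being $\m$-integrable. A mild solution
is \emph{strict} if $\int_0^T\!\int_D[G(u)]\,d\nu\,dt<\infty$ almost
surely.
\end{defi}

Let $\cC$ be the class of entropies $\Psi$ on $\erre^2$ for which there
is $R\geq1$ such that $\partial_i\Psi(r_1,r_2)=\sgn r_i$ whenever
$|r_i|\geq R$, $i=1,2$.

\begin{defi}
A mild solution $u$ is \emph{admissible} if, for all $\Psi\in\cC$, all
$t\leq T$ and all It\^o processes $v$, with data $(v_0,\beta,\gamma)$,
\begin{multline}\label{eq:adm}
\E\int_D\Psi(u(t),v(t))\,d\nu\leq\E\int_D\Psi(x,v_0)\,d\nu\\
+\E\int_0^t\!\!\int_D\Gamma_\Psi\big((u,v);(F(u),\beta),(G(u),\gamma)\big)\,d\nu\,ds .
\end{multline}
\end{defi}

Every mild solution has $W(u)\in L_1(\cQ)$, so the last integrand is
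integrable by Lemma \ref{lm:dom} below.

We first record some consequences of (G1)--(G3). We have
$\Theta\leq\Theta_a$ for $a\geq1$ and $\Theta\leq a^{p-2}\Theta_a$ for
$a\leq1$. Hence
\begin{equation}\label{eq:Gloc}
[G(r)]\leq\kappa(1+|r|)W(r),\qquad
[G(r)-G(s)]\leq b_R|r-s|^{p-1}\ell(|r-s|),
\end{equation}
the latter for $|r|,|s|\leq R$ and $|r-s|\leq1$. In particular $G$ is
locally uniformly continuous in $r$ with respect to $[\,\cdot\,]$. By
(G2), Chebyshev's inequality and \eqref{eq:potter},
\begin{equation}\label{eq:rate}
m\big(|G(r)|\geq(1+|r|)/8\big)\lesssim
\frac{\kappa(1+|r|)}{(1+|r|)^2}W(r)\lesssim(1+|r|)^{-1/2}W(r).
\end{equation}
Next, $O(r,G(r))\leq O(r,G(r)-G(0))+\Theta(G(0))+\one_{\{|G(r)|>|r|\}}$.
So (G3) with $s=0$, \eqref{eq:Gloc} and \eqref{eq:rate} give, for
$|r|\geq1$,
\begin{equation}\label{eq:over}
2\int_ZO(r,G(r))\,dm\leq\theta|f(r)|+N\big(W(0)+h|r|+|r|^{-1/2}W(r)\big)
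\lesssim W(r).
\end{equation}

\begin{lemma}\label{lm:dom}
Let $\Psi\in\cC$, $r=(r_1,r_2)$, and $\gamma_i=\chi_iG(r_i)+e_i$, where
$\chi_i\in[0,1]$ and $e_i:Z\to\erre$. Then
\[
\int_ZB_\Psi\big(r,(\gamma_1,\gamma_2)\big)\,dm\leq
N(\Psi)\sum_{i=1,2}\big(\chi_iW(r_i)+[e_i]\big).
\]
\end{lemma}
\begin{proof}
Let $R$ be as in the definition of $\cC$. Put $d(s,y):=\Theta(y)$ if
$|s|\leq2R+2$, and $d(s,y):=(R-(s+y)\sgn s)^+$ otherwise. We claim that
\[
B_\Psi(r,(y_1,y_2))\leq N(\Psi)\big(d(r_1,y_1)+d(r_2,y_2)\big).
\]
If $|r_1|,|r_2|\leq2R+2$, this follows from \eqref{eq:pert}. Otherwise
let, say, $r_1>2R+2$, and write
\[
B_\Psi(r,(y_1,y_2))=\int_{r_1}^{r_1+y_1}\big(\partial_1\Psi(a,r_2+y_2)-1\big)\,da
+B_\Psi(r,(0,y_2)).
\]
By convexity $|\partial_1\Psi|\leq1$, so the integral is at most
$2d(r_1,y_1)$. The last term is at most $N(\Psi)d(r_2,y_2)$, by
\eqref{eq:pert} or by the same argument. This proves the claim.

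For $|s|\leq2R+2$ we have $d(s,\chi y+e)\leq4\chi\Theta(y)+4\Theta(e)$.
For $|s|>2R+2$, convexity in $\chi$ gives
\begin{align*}
d(s,\chi y+e)&\leq\chi\big(R+1-(s+y)\sgn s\big)^++\Theta(e)\\
&\leq\chi\big(O(s,y)+(R+1)\one_{\{|y|\geq|s|/2\}}\big)+\Theta(e).
\end{align*}
Now integrate and use \eqref{eq:Gloc}--\eqref{eq:over}.
\end{proof}

For the rest of this section we assume \eqref{eq:tests}. For functions
of one and two variables, respectively, set
\begin{gather*}
\cL V(r):=\Gamma_V(r;F(r),G(r)),\\
\cL\Psi(r,s):=\Gamma_\Psi\big((r,s);(F(r),F(s)),(G(r),G(s))\big).
\end{gather*}
If $\phi$ is an even entropy on $\erre$, then
\begin{equation}\label{eq:refl}
B_\phi(r,y)=\tilde B_\phi(r,y)+2|\phi'(r)|\,O(r,y),\qquad
\tilde B_\phi(r,y):=B_\phi(|r|,|r+y|-|r|).
\end{equation}
The term $\tilde B_\phi$ is estimated in Lemma \ref{lm:taylor}.

For $k\geq6$, let $\Phi_k$ be the even entropy that vanishes on $[-k,k]$
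and satisfies
\[
\Phi_k''(y)=\frac{\one_{(k,R_k)}(y)}{k\,\kappa(1+y)}\quad(y>0),
\qquad\Phi_k'(R_k)=1 .
\]
A finite $R_k$ with this property exists by the second test in
\eqref{eq:tests}. The entropy $\Phi_k$ has constant $1$. Put
\[
E_k(r):=\big(k^{-1}+\one_{\{|r|>k-2\}}\big)W(r).
\]

\begin{lemma}\label{lm:one}
With constants independent of $k$,
\begin{gather}
\cL\Phi_k(r)+(1-\theta)|\Phi_k'(r)f(r)|\lesssim
h\Phi_k(r)+W(0)\one_{\{|r|>k\}}+k^{-1/2}W(r),\label{eq:one}\\
\int_Z\sup_{|a-r|\leq2}B_{\Phi_k}(a,G(r))\,dm\lesssim E_k(r).\label{eq:shift}
\end{gather}
\end{lemma}
\begin{proof}
Lemma \ref{lm:taylor} with $c=1$, \eqref{eq:potter} and (G2) give
\begin{equation}\label{eq:tilde}
\int_Z\sup_{|a-r|\leq2}\tilde B_{\Phi_k}(a,G(r))\,dm\lesssim k^{-1}W(r).
\end{equation}
Since $f$ is monotone,
$\Phi_k'(r)F(r)\leq|\Phi_k'(r)|\big(|\eta r|-|f(r)|+2|f(0)|\big)$. Since
$y\Phi_k''(y)\leq1/k$, we also have $|r\Phi_k'(r)|\leq\Phi_k(r)+|r|/k$.
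These inequalities, \eqref{eq:refl} and the first bound in
\eqref{eq:over} yield \eqref{eq:one}.

If $|a-r|\leq2$ and $\Phi_k'(a)\neq0$, then $|r|>k-2\geq4$, the numbers
$a$ and $r$ have the same sign, and
$O(a,y)\leq O(r,y)+2\cdot\one_{\{|y|\geq|r|/2\}}$. Thus \eqref{eq:shift}
follows from \eqref{eq:refl}, \eqref{eq:tilde}, \eqref{eq:rate} and
\eqref{eq:over}.
\end{proof}

The next lemma is the key step. Condition (G1) is only local, so we
modify $|r-s|$ in such a way that it stays convex but has no kink on the
distant part of the diagonal.

\begin{lemma}\label{lm:two}
For each $k\geq6$ there are a symmetric $\Psi_k\in\cC$ and
$0\leq\delta_k\in L_1(\cQ)$ with $\|\delta_k\|\leq1/k$ such that
\begin{gather}
|r-s|\leq\Psi_k(r,s)\leq|r-s|+k^{-1}+2\Phi_k(r),\label{eq:size}\\
\cL\Psi_k(r,s)\leq|\eta||r-s|+h\rho(|r-s|)
+N\big(\delta_k+E_k(r)+E_k(s)\big),\label{eq:two}
\end{gather}
where $N$ does not depend on $k$.
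\end{lemma}
\begin{proof}
\textsl{Step 1: construction.} Let $R:=2R_k+1$, choose $\varepsilon>0$
with $\varepsilon\|b_R\|\leq1/k$, and put $\delta_k:=\varepsilon b_R$.
By the first test in \eqref{eq:tests} there is $a_0\in(0,1/k)$ with
$\varepsilon\int_{a_0}^{1/k}dy/\kappa(y)=1$. Let $\phi$ be the even
entropy that is constant on $[0,a_0]$, satisfies
$\phi''=\varepsilon/\kappa$ on $(a_0,1/k)$, and equals $|w|$ for
$|w|\geq1/k$. Then $0\leq\phi(w)-|w|\leq1/k$. With $w:=r-s$ and
$P(y):=\Phi_k(y^+)$, define
\[
M_\pm:=\tfrac12\big(\pm(r+s)-\phi(w)\big),\qquad
\Psi_k(r,s):=\phi(w)+2P(M_+)+2P(M_-).
\]
The function $M_+$ is a smoothed minimum. It lies in
$[r\wedge s-\frac12,r\wedge s]$, it equals $r\wedge s$ if $|w|\geq1$,
and its partial derivatives are nonnegative with sum one. Also
$M_-(r,s)=M_+(-r,-s)$, and at most one of $M_\pm$ is positive. This
gives \eqref{eq:size}, and it shows that
\[
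\pi:=1-P'(M_+)-P'(M_-)\in[0,1].
\]
Let $\bar w$ and $\bar M_\pm$ denote the values of $w$ and $M_\pm$ at
$(r+y_1,s+y_2)$. Direct computation gives
\begin{align*}
\nabla\Psi_k(r,s)\cdot(y_1,y_2)&=\pi\phi'(w)(y_1-y_2)
+\big(P'(M_+)-P'(M_-)\big)(y_1+y_2),\\
B_{\Psi_k}\big((r,s),(y_1,y_2)\big)&=\pi B_\phi(w,y_1-y_2)
+2\sum_\pm B_P(M_\pm,\bar M_\pm-M_\pm).
\end{align*}
The second expression is nonnegative, so $\Psi_k$ is convex, and the
first then shows that it is an entropy. Let $r\geq R_k+2$. If
$s\geq R_k+1$, then $P'(M_+)=1$ and $\pi=0$. Otherwise $\phi'(w)=1$ and
$P'(M_-)=0$. In both cases $\partial_1\Psi_k=1$. By symmetry,
$\Psi_k\in\cC$.

Now take $y_1=G(r)$ and $y_2=G(s)$. By \eqref{eq:refl},
$\cL\Psi_k=I_1+I_2+I_3+I_4$, where
\begin{gather*}
I_1:=\pi\Big(\phi'(w)\big(F(r)-F(s)\big)+2|\phi'(w)|\int_ZO(w,y_1-y_2)\,dm\Big),\\
I_2:=\big(P'(M_+)-P'(M_-)\big)\big(F(r)+F(s)\big),\\
I_3:=\pi\int_Z\tilde B_\phi(w,y_1-y_2)\,dm,\qquad
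I_4:=2\sum_\pm\int_ZB_P(M_\pm,\bar M_\pm-M_\pm)\,dm .
\end{gather*}
By (G3) and the monotonicity of $f$, $I_1\leq|\eta||w|+h\rho(|w|)$. If
$I_2\neq0$, then $|r|,|s|>k$, so $I_2\lesssim E_k(r)+E_k(s)$.

\smallskip\noindent
\textsl{Step 2: the term $I_3$.} It vanishes if $w=0$ or $\pi=0$. If
$w\neq0$ and $|r|,|s|\leq R$, then Lemma \ref{lm:taylor} with $c=0$ and
(G1) give $I_3\lesssim\delta_k$. It remains to consider
$L:=|r|\vee|s|>R$ with $\pi>0$. Then $M_\pm<R_k$, so
\[
2L=|r+s|+|w|<R+2|w|,
\]
and hence $|w|>L/2>1$. Therefore
\[
\tilde B_\phi(w,y_1-y_2)=\phi(\bar w)-|\bar w|\leq k^{-1}\one_{\{|\bar w|<1\}}.
\]
If $|\bar w|<1$, then $|y_1|\vee|y_2|\geq(L/2-1)/2\geq(1+L)/8$. By
\eqref{eq:rate}, $I_3\lesssim k^{-1}(W(r)+W(s))$.

\smallskip\noindent
\textsl{Step 3: the term $I_4$.} We claim that the oriented interval
from $M_+$ to $\bar M_+$ is contained, with the same orientation, either
in an interval from $a$ to $a+y_1$ with $|a-r|\leq2$, or in an interval
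from $a$ to $a+y_2$ with $|a-s|\leq2$.

Suppose that $\bar M_+>M_+$. If $|w|\leq1$, take $a=M_+$ and use
$\bar M_+-M_+\leq y_1\vee y_2$. If, say, $r>s+1$, then $M_+=s$ and
$\bar M_+\leq s+y_2$, so we can take $a=s$. If instead $\bar M_+<M_+$,
apply the case just proved to the reverse jump, from $(r+y_1,s+y_2)$ to
$(r,s)$, and reverse the resulting interval. This proves the claim.

The quantity $B_P(a,y)=\int_a^{a+y}(a+y-t)P''(t)\,dt$ does not decrease
when the oriented interval is enlarged at either end, and
$B_P\leq B_{\Phi_k}$. Hence
\[
B_P(M_+,\bar M_+-M_+)\leq\sup_{|a-r|\leq2}B_{\Phi_k}(a,y_1)
+\sup_{|a-s|\leq2}B_{\Phi_k}(a,y_2).
\]
As $\Phi_k$ is even, the same bound holds for $M_-$. By
\eqref{eq:shift}, $I_4\lesssim E_k(r)+E_k(s)$.
\end{proof}

We now construct approximate solutions. Let
$\chi_n(r):=(n+1-|r|)^+\wedge1$.

\begin{lemma}\label{lm:apri}
Let $x\in\mathbb L_1$. There are It\^o processes $u_n$, with data
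$(x,\beta_n,\gamma_n)$, such that
\begin{itemize}
\item[(i)] $\|\beta_n-(\chi_nF)(u_n)\|+\|[\gamma_n-(\chi_nG)(u_n)]\|\to0$;
\item[(ii)] for every entropy $V$ on $\erre$ with constant $K$,
\[
\E\int_DV(u_n(t))\,d\nu\leq\E\int_DV(x)\,d\nu
+\E\int_0^t\!\!\int_D(\chi_n\cL V)(u_n)\,d\nu\,ds+9Kn^{-2};
\]
\item[(iii)] $\sup_{n,t}\E|u_n(t)|_1<\infty$, and the sequence
$W_n:=(\chi_nW)(u_n)$ is uniformly integrable.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $n$. By (F) and \eqref{eq:Gloc}, $\chi_nF$ and $\chi_nG$ are
uniformly continuous in $r$, and $|\chi_nF|+[\chi_nG]\leq U_n$ for some
$U_n\in L_1(\cQ)$ independent of $r$. Given a partition $(t_i)$ of
$[0,T]$, define step by step the It\^o process $v$ with data
\[
\big(x,(\chi_nF)(\hat v),(\chi_nG)(\hat v)\big),\qquad
\hat v(t):=S(t-t_i)v(t_i)\quad\text{for }t\in(t_i,t_{i+1}].
\]
By \eqref{eq:max}, $\E|v(t)-\hat v(t)|_1\lesssim a+a^{1/2}$, where
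$a:=\max_i\|U_n\one_{(t_i,t_{i+1}]}\|$. So $v-\hat v\to0$ in measure as
the mesh tends to zero. By dominated convergence we can choose the
partition so that, for $u_n:=v$, the expression in (i) is at most
$\lambda_n^2$, where $\lambda_n:=n^{-2}(1+\|U_n\|)^{-1}$. Then (ii)
follows from Lemma \ref{lm:ito}, from \eqref{eq:pert} with
$\lambda=\lambda_n$, and from the inequality
$B_V(r,\chi y)\leq\chi B_V(r,y)$ for $\chi\in[0,1]$.

To prove (iii), set
\[
a_{nk}:=\sup_{t\leq T}\E\int_{\{|u_n(t)|\geq2R_k\}}|u_n(t)|\,d\nu
+\big\|W_n\one_{\{|u_n|\geq2R_k\}}\big\|<\infty .
\]
For $|r|\geq2R_k$ we have $\Phi_k(r)\geq|r|/2$ and $|\Phi_k'(r)|=1$.
Moreover $W(r)\leq W(0)+h|r|+|f(r)|$. Hence (ii) with $V=\Phi_k$,
\eqref{eq:one} and Gronwall's inequality give
\begin{equation}\label{eq:ank}
a_{nk}\leq N\Big(\E\int_D\Phi_k(x)\,d\nu+\big\|W(0)\one_{\{|u_n|>k\}}\big\|
+k^{-1/2}\|W_n\|+n^{-2}\Big),
\end{equation}
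with $N$ independent of $n$ and $k$. Also
$\|W_n\|\leq\|\sup_{|r|\leq2R_k}W(r)\|+a_{nk}$. Fixing $k$ with
$Nk^{-1/2}\leq1/2$, we see that $\|W_n\|$ and $\sup_t\E|u_n(t)|_1$ are
bounded in $n$. Inserting these bounds into \eqref{eq:ank} yields
$\lim_k\limsup_na_{nk}=0$. Therefore $(W_n)$ is uniformly integrable.
\end{proof}

\begin{thm}\label{thm:main}
Assume \textup{(A)}, \textup{(F)} and \textup{(G1)--(G3)}, with a pair
of moduli satisfying \eqref{eq:tests}. Then, for every
$x\in\mathbb L_1$, equation \eqref{eq:main} has a unique admissible mild
solution. Every strict mild solution is admissible, and hence coincides
with it. If $u$ and $u'$ are the admissible solutions with initial data
$x$ and $x'$, then for every stopping time $\tau\leq T$
\begin{equation}\label{eq:stab}
\E|u(\tau)-u'(\tau)|_1\leq\E|x-x'|_1
+\E\int_0^\tau\Big(|\eta||u-u'|_1+h\rho\big(|u-u'|_1\big)\Big)\,dt .
\end{equation}
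In particular, $x\mapsto u$ is continuous for the norm
$\sup_t\E|u(t)|_1$ and for uniform convergence in probability. It is
Lipschitz for this norm if $\rho$ is linear.
\end{thm}
\begin{proof}
\textsl{Step 1: the basic estimate.} Let $(u_n)$ and $(u_j')$ be given
by Lemma \ref{lm:apri} for $x$ and $x'$. Fix $k$ and put
\[
\Gamma_{nj}:=\Gamma_{\Psi_k}\big((u_n,u_j');(\beta_n,\beta_j'),(\gamma_n,\gamma_j')\big).
\]
By Lemma \ref{lm:dom} and Lemma \ref{lm:apri}(i) and (iii), the family
$(\Gamma_{nj})$ is uniformly integrable. Outside a set of measure
$O(1/n)$ we have $\chi_n(u_n)=1$. Hence
\begin{equation}\label{eq:err}
\beta_n-F(u_n)\to0,\qquad[\gamma_n-G(u_n)]\to0\qquad\text{in measure},
\end{equation}
and $[G(u_n)]$ is bounded in measure by \eqref{eq:Gloc}. The same holds
for $u_j'$. By \eqref{eq:pert}, $\Gamma_{nj}-\cL\Psi_k(u_n,u_j')\to0$ in
measure as $n,j\to\infty$. Write $w:=u_n-u_j'$ and
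\[
Y_{nj}:=|\eta||w|+h\rho(|w|)
+N\big(\delta_k+(\chi_nE_k)(u_n)+(\chi_jE_k)(u_j')\big)\geq0 .
\]
By \eqref{eq:two}, $(\Gamma_{nj}-Y_{nj})^+\to0$ in measure. This
function is at most $|\Gamma_{nj}|$, so it tends to zero in $L_1(\cQ)$.

By Lemma \ref{lm:apri}(iii),
$\sup_n\|(\chi_nE_k)(u_n)\|\to0$ as $k\to\infty$, and likewise for
$u_j'$. Also $\E\int_D\Phi_k(x)\,d\nu\to0$. We apply Lemma \ref{lm:ito}
to $\Psi_k(u_n,u_j')$ and use \eqref{eq:size} and Jensen's inequality.
Taking first $k$ and then $n,j$ large, we obtain
\begin{equation}\label{eq:basic}
\E|w(\tau)|_1\leq\E|x-x'|_1+\varepsilon_{nj}
+\E\int_0^\tau\big(|\eta||w|_1+h\rho(|w|_1)\big)\,dt,
\end{equation}
where $\varepsilon_{nj}$ does not depend on the stopping time $\tau$ and
tends to zero as $n,j\to\infty$.

\smallskip\noindent
\textsl{Step 2: convergence.} Take $u_j'=u_j$ and put
$\bar\rho(y):=|\eta|y+\rho(y)$. By concavity, $y(t):=\E|w(t)|_1$
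satisfies $y(t)\leq\varepsilon_{nj}+\int_0^th\bar\rho(y)\,ds$. Since
$\bar\rho\lesssim\rho$ on $[0,1]$, the third test in \eqref{eq:tests}
and Bihari's inequality give $\sup_ty(t)\to0$ as $n,j\to\infty$. Next,
use \eqref{eq:basic} with $\tau:=T\wedge\inf\{t:|w(t)|_1>\delta\}$. This
shows that $\P(\sup_t|w(t)|_1>\delta)\to0$ for every $\delta>0$. Hence
there is an adapted c\`adl\`ag process $u$ with
\[
\sup_t\E|u_n(t)-u(t)|_1\to0,\qquad
\sup_t|u_n(t)-u(t)|_1\to0\quad\text{in probability}.
\]
By \eqref{eq:err} and the continuity of $F$ and $G$, we have
$\beta_n\to F(u)$ and $[\gamma_n-G(u)]\to0$ in measure. The sequence
$(\beta_n)$ is uniformly integrable, so $\beta_n\to F(u)$ in $L_1(\cQ)$.

\smallskip\noindent
\textsl{Step 3: $u$ is an admissible mild solution.} Along a
subsequence, $\gamma_n\to G(u)$ a.e.\ on $\cQ\times Z$, and almost
surely $u_n\to u$ uniformly in $t$. By Lemma \ref{lm:ito},
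$\gamma_n(s,z)=u_n(s)-u_n(s-)$ then converges in $L_1$ at every atom of
$\mu$. The set of $(\omega,s,z)$ at which $\gamma_n(s,z)$ does not
converge in $L_1$ is predictable and almost surely contains no atom. It
is therefore $\P\otimes ds\otimes m$-null. Thus
\[
\gamma_n(s,z)\to G(s,z,u(s-))\quad\text{in }L_1
\quad\text{for a.a. }(\omega,s,z).
\]
Fix $t$ and $\varphi$, and test the formula defining $u_n(t)$ against
$\varphi$. All terms other than the stochastic integral converge in
$L_1(\Omega)$, so the stochastic integral does too. Its integrand
converges a.e., and Lemma \ref{lm:closed} yields \eqref{eq:mild}.

To obtain \eqref{eq:adm}, apply Lemma \ref{lm:ito} to $(u_n,v)$. The
integrands converge in measure by \eqref{eq:cont}, and they are
uniformly integrable by Lemma \ref{lm:dom}.

\smallskip\noindent
\textsl{Step 4: uniqueness and stability.} Let $u'$ be any admissible
mild solution with initial datum $x$. Repeat Step 1 with
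$(u',F(u'),G(u'),1)$ in place of $(u_j',\beta_j',\gamma_j',\chi_j)$,
using \eqref{eq:adm} with $v=u_n$ in place of Lemma \ref{lm:ito}. This
is possible because $W(u')\in L_1(\cQ)$. We obtain \eqref{eq:basic} for
$w=u_n-u'$ and deterministic times. As in Step 2,
$\E|u_n(t)-u'(t)|_1\to0$, so $u'=u$.

Letting $n,j\to\infty$ in \eqref{eq:basic} gives \eqref{eq:stab}. The
continuity statements follow from \eqref{eq:stab} as in Step 2.

\smallskip\noindent
\textsl{Step 5: strict solutions.} Let $u$ be a strict mild solution and
put
\[
\tau_j:=T\wedge\inf\Big\{t:\int_0^t\!\!\int_D[G(u)]\,d\nu\,ds\geq j\Big\}.
\]
Then $\P(\tau_j=T)\to1$. By \eqref{eq:mild}, the It\^o process $v_j$
with data $(x,F(u),G(u)\one_{[0,\tau_j]})$ satisfies $v_j(t)=u(t)$ a.s.\
on $\{t\leq\tau_j\}$. Apply Lemma \ref{lm:ito} to $(v_j,v)$ at
$t\wedge\tau_j$ and let $j\to\infty$. Fatou's lemma on the left, and
Lemma \ref{lm:dom} with dominated convergence on the right, give
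\eqref{eq:adm}.
\end{proof}

Under a Lyapunov condition the solution is strict. Existence and
uniqueness then hold in a class defined by integrability alone.

\begin{prop}\label{prop:strict}
In the setting of Theorem \ref{thm:main}, let $V$ be even and convex,
with $V(0)=0$ and $V'$ Lipschitz. Suppose that
$\E\int_DV(x)\,d\nu<\infty$ and that, for some $c>0$ and possibly larger
$h$ and $b$,
\[
\cL V(r)+c[G(r)]\leq hV(r)+b,\qquad r\in\erre .
\]
Then $\sup_t\E\int_DV(u(t))\,d\nu+\|[G(u)]\|<\infty$, and $u$ is the
unique strict mild solution.
\end{prop}
\begin{proof}
Let $V_n\leq V$ be the $C^1$ function that equals $V$ on $[-n-1,n+1]$
and is affine on either side. It is an entropy with constant $O(n)$, and
\[
\chi_n\cL V_n\leq\chi_n\cL V\leq hV_n+b-c\chi_n[G].
\]
The claim follows from Lemma \ref{lm:apri}(ii), Gronwall's inequality
and Fatou's lemma.
\end{proof}

For $V(r)=r^2$ the proposition applies if $x\in\mathbb L_2$ and
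$(1+c)\int_ZG(r)^2\,dm\leq2rf(r)+hr^2+b$.

\begin{rmk}[Stable noise]
Let $1<\alpha<2$, $Z=(0,\infty)\times U$ and
$m=\zeta^{-1-\alpha}d\zeta\otimes m_0(dy)$. Let
$G=\zeta g(y,\xi)\sigma(r)$, where $\xi\in D$, $g\geq0$,
$\sup_\xi\int_Ug^\alpha\,dm_0<\infty$, and $\sigma$ is nondecreasing.
The left-hand side of (G3) vanishes, and for $p<\alpha$ scaling gives
$\int_Z\Theta_a(c\,\zeta g)\,dm\lesssim a^{2-\alpha}|c|^\alpha$. So
Theorem \ref{thm:main} applies, with linear moduli, as soon as $\sigma$
is locally H\"older continuous of order $1-1/\alpha$ and
\[
|\sigma(r)|^\alpha\lesssim(1+|r|)^{\alpha-1}\big(1+|r|+|f(r)|\big).
\]
The exponent $1-1/\alpha$ is the one found for scalar equations in
\cite{LM}. For $f(r)=|r|^{d-1}r$ with $d\geq1$ and
$\sigma(r)=|r|^q\sgn r$, we obtain the range stated in the Introduction.

If $q<1+(d-1)/\alpha$, choose $p<\alpha$ with $\alpha q<p-1+d$, and let
$V(r)=(1+r^2)^{p/2}-1$. Then $B_V(r,y)\lesssim\Theta_1(y)$, so
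$\int_ZB_V(r,G(r))\,dm+[G(r)]\lesssim|r|^{\alpha q}$. By Proposition
\ref{prop:strict}, the solution is strict for $x\in\mathbb L_p$.
\end{rmk}

\begin{rmk}[Lipschitz noise]\label{rmk:MR}
(i) For a superposition operator, Lipschitz continuity in $L_2$, as used
in \cite{MR}, amounts to the pointwise bound
$\int_Z|G(r)-G(s)|^2\,dm\leq h|r-s|^2$. Suppose that this holds and that
$G(0)\in L_2(\cQ\times Z)$. Since $O(w,y)\leq y^2/(4|w|)$, conditions
(G1)--(G3) hold with $p=2$, $\theta=0$ and linear moduli.

Under (A), the generalized solution $u$ of \cite{MR} is then a strict
mild solution, and so it is the solution of Theorem \ref{thm:main}.
Indeed, $u$ is the $L_2$-limit of mild solutions $v_n$ whose additive
noise coefficients converge to $G(u)$ in $L_2(\cQ\times Z)$. The usual
energy estimate bounds $\|v_nf(v_n)\|$, so $(f(v_n))$ is uniformly
integrable and one can pass to the limit in the equation.

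(ii) In \cite{MR}, $D$ is a bounded domain, $|f(r)|\lesssim1+|r|^d$, and
$S$ consists of positive contractions on $L_2$, $L_{2d}$ and $L_{2d^2}$.
A change of density reduces this situation to (A). The functions
\[
\psi:=(I+A)^{-1}1\in L_{2d},\qquad\psi_*:=(I+A^*)^{-1}1\in L_2
\]
are positive a.e., because the resolvents are positive and have dense
range. They satisfy $S(t)\psi\leq e^t\psi$ and
$S(t)^*\psi_*\leq e^t\psi_*$. Hence
$v\mapsto e^{-t}\psi^{-1}S(t)(\psi v)$ satisfies (A) for $\nu$
proportional to $\psi\psi_*\,d\xi$. The equation for $u/\psi$ has
coefficients $\eta+1$, $f(\psi r)/\psi$ and $G(\psi r)/\psi$. Condition
(F) holds because $f(\psi r)\in L_2$, and the Lipschitz constant of the
noise is unchanged. So Theorem \ref{thm:main} applies to every operator
considered in \cite{MR}, provided that $G(0)$ is square integrable with
the weight $\psi_*/\psi$. This is no restriction if $A$ is self-adjoint
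or $G(0)=0$. In general it selects a dense set of additive terms $G(0)$,
and if (A) fails we make no claim about the others.
\end{rmk}

\section{Optimality of the hypotheses}\label{sec:opt}
In this section $p=2$ and $\eta=\theta=0$.

\subsection{The integral tests}
The following result is a converse of Theorem \ref{thm:main}. It
concerns the class of equations determined by a pair of moduli. For a
particular $A$ or a particular noise, weaker conditions may suffice.

\begin{thm}\label{thm:sharp}
Let $(\kappa,\rho)$ be a pair of moduli, $D=(0,1)$ and $A=0$. In each of
the following cases there are $(Z,m)$ and a deterministic,
time-independent $G$ satisfying \textup{(G1)--(G3)} with the stated
property.
\begin{itemize}
\item[(i)] If $\int_0^1dy/\kappa(y)<\infty$ or
$\int_0^1dy/\rho(y)<\infty$, and $f=0$, then on some stochastic basis
\eqref{eq:main} has two distinct strict mild solutions with $x=0$.
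\item[(ii)] If $\int_1^\infty dy/\kappa(y)<\infty$, and
$f:\erre\to\erre$ is any continuous nondecreasing function with
$f(0)=0$, then \eqref{eq:main} has no mild solution when $x$ is a
sufficiently large constant.
\end{itemize}
\end{thm}
The solutions in (i) are also admissible, since Step 5 above does not
use \eqref{eq:tests}.

\begin{proof}
(i) We use variants of the Az\'ema martingales \cite{Em}. Let $Z=(0,1)$,
$\lambda(y):=m(\{z\in Z:z>y\})$ and $G(z,r):=-cr\one_{\{|r|<z\}}$, with
\begin{align*}
\text{(a)}\quad&c=1,\quad m(dz)=\ell(z)z^{-2}\,dz
&&\text{if }\textstyle\int_0^1dy/\kappa(y)<\infty,\\
\text{(b)}\quad&c=2,\quad\lambda(y)=\rho(y)/y-\rho(1)\ \text{ for }y\leq1
&&\text{if }\textstyle\int_0^1dy/\rho(y)<\infty .
\end{align*}
In both cases $r^2\lambda(|r|)$ is bounded and tends to zero as $r\to0$.
In particular (G2) holds. Let $|s|\leq|r|$ and $w:=|r-s|$, so that
$|r|\geq w/2$. Then
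\[
\int_Z|G(r)-G(s)|^2\,dm\leq c^2w^2\lambda(w/2)
+c^2s^2\big(\lambda(|s|)-\lambda(|r|)\big).
\]
In case (a) this is at most
$2w\ell(w/2)+\int_0^{w\wedge1}\ell\,dz\lesssim\kappa(w)$. In case (b) it
is at most $12\rho(1)w\lesssim\kappa(w)$, because $\rho$ is
nondecreasing. This proves (G1). In case (a) the map $r\mapsto r+G(z,r)$
is nondecreasing. In case (b) the order of $r$ and $s$ is reversed only
if both jump, so the left-hand side of (G3) is
$2w\lambda(|r|)\leq4\rho(w)$. Thus (G3) holds in both cases.

Let $X_n$ start at $1/n$, follow the equation $r'=cr\lambda(|r|)$, and
jump at rate $\lambda(|r|)$. In case (a) it jumps to $\pm1/n$ with equal
probabilities, and in case (b) it jumps to $-r$. Then
$1/n\leq|X_n|\leq1$, and $X_n$ is a martingale with
$d\langle X_n\rangle/dt$ bounded uniformly in $n$. Hence $(X_n)$ is
tight \cite[Thm.~VI.4.13]{JS}. For $\varphi\in C^2$, the function
$\cL\varphi$ is continuous, and the generator of $X_n$ applied to
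$\varphi$ differs from it by $O(n^{-2}\lambda(1/n))=o(1)$. So any limit
point $X$ solves the martingale problem for $\cL$ with $X(0)=0$. Since
$\int_ZG^2\,dm$ is bounded, $X$ solves $X=G(X_-)\star\m$ on a suitable
stochastic basis \cite[Prop.~4.1]{LP}. Regarded as a spatially constant
process, $X$ is a strict mild solution, and so is $0$.

Suppose that $X=0$ on $[0,T]$. Then, along a subsequence, $X_n(t)\to0$
in probability for each $t<T$. In case (b), $|X_n|$ solves
$y'=2(\rho(y)-\rho(1)y)$, and the right-hand side is at least $\rho(y)$
near $0$. Since $1/\rho$ is integrable, $\inf_n|X_n(t)|>0$ for $t>0$,
which is a contradiction. In case (a), let $V$ be even with
$V(0)=V'(0)=0$ and $V''=1/\kappa$ on $(0,\infty)$. The generator of
$X_n$ applied to $V$ is at least
\[
\lambda(|r|)\big(rV'(r)-V(r)\big)=\lambda(|r|)\int_0^{|r|}\frac{dy}{\ell(y)}\geq0 .
\]
For $|r|\leq1/2$ this is at least $\ell(2|r|)/(4\ell(|r|/2))\geq c_0>0$.
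Therefore
\[
\E V(X_n(t))\geq c_0\int_0^t\P(|X_n(s)|\leq1/2)\,ds ,
\]
which is again a contradiction.

\smallskip
(ii) Using a partition of unity, choose Lipschitz functions $\sigma_k$,
$k\geq2$, supported in $[k-1,k+1]$, such that
\[
\tfrac12\one_{\{r\geq2\}}\,\kappa(1+r)(r+f(r))\leq\sum_k\sigma_k(r)^2
\leq\kappa(1+r)(r+f(r)),\qquad r\geq0 .
\]
Choose $a_k>0$ so that $g_k:=a_k\sigma_k$ is $\frac12$-Lipschitz, hence
bounded by $\frac12$, and choose integers $J_k\geq2^ka_k^{-2}$. Let
$(e_j)$ be the Rademacher functions on $(0,1)$. Let $Z$ consist of the
points $(k,j,\pm)$ with $1\leq j\leq J_k$, each of mass $1/(2J_ka_k^2)$,
and put
\[
G\big((k,j,\pm),r,\xi\big):=\pm g_k(r)e_j(\xi).
\]
Then $\int_ZG(r)^2\,dm=\sum_k\sigma_k(r)^2$, the coefficient $G$ is
locally Lipschitz with values in $L_2(Z)$, and the jumps preserve order.
So (G1)--(G3) hold. By Bessel's inequality, for every measurable $v$,
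\[
\int_Z\ip{G(z,v)}{\varphi}^2\,m(dz)\leq
\sum_k\frac{|g_k(v)\varphi|_2^2}{J_ka_k^2}\leq|\varphi|_\infty^2 .
\]
Let $u$ be a mild solution and put
$M(t):=u(t)-x+\int_0^tf(u)\,ds$. By the last bound, $\ip{M}{\varphi}$ is
a true martingale for every $\varphi\in L_\infty$.

Let $\Pi_n$ be the averaging operator over dyadic intervals of length
$2^{-n}$. Then $\Pi_nM(\xi)=\big(\Pi_nG(u)(\xi)\big)\star\m$ is a
martingale. Along a subsequence and for a.a.\ $\xi$, the integrands
converge a.e.\ to $G(u(\xi),\xi)$, the terminal values converge in
$L_1(\Omega)$, and $\Pi_nM(\xi)\to M(\xi)$ in $L_1(\Omega\times[0,T])$.
Fix such a $\xi$ for which $f(u(\xi))\in L_1(\Omega\times[0,T])$. By
Lemma \ref{lm:closed}, $u(\cdot,\xi)$ agrees a.e.\ with a solution $X$
of the scalar equation
\[
dX=-f(X)\,dt+\int_ZG(z,X_-,\xi)\,\m(dt,dz),\qquad X(0)=x,
\]
whose martingale part is a true martingale. Thus
$x=\E X(t)+\E\int_0^tf(X)\,ds$. Integrating over $t$ gives
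\begin{equation}\label{eq:mass}
Tx\leq(1+T)\,\E\int_0^T\big(X+f(X)\big)^+\,dt .
\end{equation}
Now let $V\in C^2(\erre)$ be nondecreasing, zero on $(-\infty,0]$, and
such that $V'(r)=\int_r^\infty dy/\kappa(1+y)$ for $r\geq1/2$. Then
$V(x)=o(x)$ as $x\to\infty$. Jumps start from $[1,\infty)$ and have size
at most $1/2$, and $V'f\geq0$. Hence
\[
\cL V(r)\leq-c_0\big(r+f(r)\big)\one_{\{r\geq2\}}
\]
for some $c_0>0$. By It\^o's formula and localization, the right-hand
side of \eqref{eq:mass} is at most $N(1+V(x))$, with $N$ independent of
$x$. This is impossible for large $x$.
\end{proof}

\subsection{The class of uniqueness}
One would like to remove admissibility from Theorem \ref{thm:main}. This
cannot be done, even for Lipschitz noise.

\begin{prop}\label{prop:class}
There are an operator $A$ satisfying \textup{(A)} and a coefficient $G$
with
\[
\int_Z|G(r)-G(s)|^2\,dm\leq8|r-s|^2,\qquad G(0)\in L_2(\cQ\times Z),
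\]
such that \eqref{eq:main} with $f=0$ and $x=0$ has two distinct mild
solutions.
\end{prop}
\begin{proof}
Let $c_1:=2$, $c_{k+1}:=c_k^3$, $l_k:=c_k^{-4}$,
$y_k:=\sum_{j\geq k}l_j$ and $I_k:=(y_{k+1},y_k]$. Let
$D:=(0,1)\times\{-1,1\}^{\mathbb N}$, with the uniform measure and
points $(y,e)$. Define
\[
S(t)v(y,\cdot):=\one_{\{y>t\}}\,\Pi_{y-t,y}\,v(y-t,\cdot),
\]
where $\Pi_{a,a'}$ averages over the coordinates $e_k$, $k\geq2$, for
which $a\leq y_{k-1}<a'$. This is a semigroup of positive contractions
on $L_1$ and $L_\infty$. It is strongly continuous on $L_1$, because it
differs from translation only for $y\in\bigcup_k(y_k,y_k+t]$, and the
measure of this set tends to zero with $t$.

Let $Z:=\{2,3,\dots\}$, $m(\{k\}):=1/(2l_k)$ and
$\gamma(k):=c_ke_k\one_{I_k}(y)$. The stochastic convolution of
$\gamma\one_{\{k\}}$ is
\[
w_k(t,y,e)=c_ke_k\one_{\{y\leq y_{k-1}\}}\,
\m\big(\{s\in(0,t]:y-t+s\in I_k\}\times\{k\}\big).
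\]
It vanishes unless $y\in I_k\cup I_{k-1}$, and $\E w_k^2\leq c_k^2/2$.
The maximum of $n\geq2$ Poisson variables of mean $1/2$ has expectation
$O(\log n)$. Dividing $[0,T]$ into intervals of length $l_k$, we find
\[
\E\sup_t|w_k(t)|_1\lesssim c_kl_{k-1}\log c_k=c_{k-1}^{-1}\log c_k ,
\]
which is summable. So $w:=\sum_kw_k$ is c\`adl\`ag in $L_1$ and
$\E\sup_t|w(t)|_1<\infty$. Moreover
$\int_Z|\gamma|_1^2\,dm=\frac12\sum_kc_k^{-2}<\infty$, and hence
\[
\ip{w(t)}{\varphi}=\int_0^t\!\!\int_Z\ip{S(t-s)\gamma}{\varphi}\,d\m,
\qquad\varphi\in L_\infty .
\]

Put $\psi_k(r):=1\wedge(4|r|/c_{k+1})$ and
\[
G(t,k,r):=\gamma(k)\big(\psi_k(r)+1-\psi_k(w(t-))\big).
\]
Then $G(w)=\gamma$, so $w$ is a mild solution. The intervals $I_k$ are
disjoint and $16c_k^2/(2l_kc_{k+1}^2)=8$, which gives the Lipschitz
bound.

Let $k\geq2$, $y\in I_k$ and $t\geq2l_k$. Then $w=w_k+w_{k+1}$. The set
of times in the formula for $w_{k+1}$ has length exactly $l_{k+1}$, so
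$w_{k+1}/c_{k+1}\in\mathbb Z+\frac12$ and $|w_{k+1}|\geq c_{k+1}/2$.
Consequently
\[
\P\big(\psi_k(w)<1\big)\leq\P\big(|w_k|>c_{k+1}/4\big)\leq8l_k,
\]
and therefore
\[
\Big\|\int_ZG(0)^2\,dm\Big\|\leq\sum_k\tfrac12c_k^2(2l_k+8Tl_k)<\infty .
\]
By Remark \ref{rmk:MR}(i) and Proposition \ref{prop:strict}, the
admissible solution satisfies $u(t)\in L_2$ a.s. On the other hand, the
orthogonality of $e_k$ and $e_{k+1}$ gives
$|w(t)|_2^2\geq l_kc_{k+1}^2/4=c_k^2/4$ whenever $2l_k\leq t$. So
$w(t)\notin L_2$ for $t>0$, and $w\neq u$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lm:taylor}
Let $c\geq0$, and let $\phi$ be an even entropy on $\erre$ with
$\phi''(t)\leq\varepsilon/\kappa(c+t)$ for a.a.\ $t>0$. If
$a:=c+|r|>0$, then
\[
\tilde B_\phi(r,y)\leq N(\kappa,p)\,\varepsilon\,\Theta_a(y)/\kappa(a),
\qquad y\in\erre .
\]
\end{lemma}
\begin{proof}
Let $\tau:=(|r+y|-|r|)/a$, so that $\tau\geq-1$ and $|\tau|\leq|y|/a$.
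Taylor's formula and \eqref{eq:potter} with $\delta=(p-1)/2$ give
\begin{align*}
\tilde B_\phi(r,y)&\leq\varepsilon a^2\int_1^{1+\tau}
\frac{1+\tau-\sigma}{\kappa(a\sigma)}\,d\sigma\\
&\lesssim\frac{\varepsilon a^2}{\kappa(a)}\int_1^{1+\tau}(1+\tau-\sigma)
\big(\sigma^{-1-\delta}\vee\sigma^{-1+\delta}\big)\,d\sigma .
\end{align*}
The last integral is $O(\tau^2)$ for $|\tau|\leq1$, since $\delta<1$. It
is $O(\tau^{1+\delta})=O(\tau^p)$ for $\tau\geq1$. Finally,
$a^2(\tau^2\wedge|\tau|^p)\leq\Theta_a(y)$.
\end{proof}

The next lemma is a form of the classical fact that spaces of stochastic
integrals are closed in $L_1(\Omega)$.

\begin{lemma}\label{lm:closed}
Let $M_n=H_n\star\m$ be real martingales on $[0,t]$. Suppose that
$H_n\to H$ $\P\otimes ds\otimes m$-a.e., with $H$ predictable, and that
$M_n(t)\to\zeta$ in $L_1(\Omega)$. Then $H$ is $\m$-integrable and
$H\star\m(s)=\E[\zeta|\mathcal F_s]$ for $s\leq t$.
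\end{lemma}
\begin{proof}
Let $M(s):=\E[\zeta|\mathcal F_s]$. Passing to a subsequence, we may
assume that $\sum_n|M_n(t)-\zeta|$ is integrable. Let $Y$ be the
c\`adl\`ag martingale with this terminal value, and put
$\tau_j:=t\wedge\inf\{s:Y(s)>j\}$. Then $\P(\tau_j=t)\to1$.

The variable $\sup_{s\leq\tau_j}|M_n(s)-M(s)|$ is dominated by
$j+Y(\tau_j)$ and tends to zero in probability by Doob's inequality. So
it tends to zero in $L_1(\Omega)$. By Davis' inequality,
\[
\E\big((H_n-H_i)^2\star\mu(\tau_j)\big)^{1/2}\to0\qquad(n,i\to\infty).
\]
Almost surely $H_i\to H$ at every atom of $\mu$. By Fatou's lemma, the
same convergence holds with $H$ in place of $H_i$. Hence $H$ is
$\m$-integrable, and Davis' inequality shows that $M_n\to H\star\m$ on
$[0,\tau_j]$. Thus $H\star\m=M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGV} S.~Bechtel, F.~Germ, and M.~Veraar, \emph{An extended
variational setting for critical SPDEs with L\'evy noise},
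arXiv:2412.17420.

\bibitem{BM} S.~R. Behera and A.~K. Majee, \emph{Renormalized stochastic
entropy solution for degenerate parabolic-hyperbolic equations with
L\'evy noise}, arXiv:2408.13528.

\bibitem{Ben} Ph.~B\'enilan, \emph{\'Equations d'\'evolution dans un
espace de Banach quelconque et applications}, Th\`ese, Orsay, 1972.

\bibitem{BP} D.~A. Bignamini and E.~Priola, \emph{Stochastic dissipative
systems in Banach spaces driven by L\'evy noise}, arXiv:2506.08202.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels,
\emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BKM} I.~H. Biswas, K.~H. Karlsen, and A.~K. Majee,
\emph{Conservation laws driven by L\'evy white noise}, J. Hyperbolic
Differ. Equ. \textbf{12} (2015), 581--654.

\bibitem{BS} H.~Br\'ezis and W.~A. Strauss, \emph{Semi-linear
second-order elliptic equations in $L^1$}, J. Math. Soc. Japan
\textbf{25} (1973), 565--590.

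\bibitem{BLZ} Z.~Brze\'zniak, W.~Liu, and J.~Zhu, \emph{Strong solutions
for SPDE with locally monotone coefficients driven by L\'evy noise},
Nonlinear Anal. Real World Appl. \textbf{17} (2014), 283--310.

\bibitem{Em} M.~\'Emery, \emph{On the Az\'ema martingales}, S\'eminaire
de Probabilit\'es XXIII, Lecture Notes in Math., vol. 1372, Springer,
1989, pp.~66--87.

\bibitem{FL} Z.~Fu and Z.~Li, \emph{Stochastic equations of non-negative
processes with jumps}, Stochastic Process. Appl. \textbf{120} (2010),
306--330.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit theorems for
stochastic processes}, second ed., Springer, 2003.

\bibitem{Kot} S.~Kotani, \emph{On a condition that one-dimensional
diffusion processes are martingales}, S\'eminaire de Probabilit\'es
XXXIX, Lecture Notes in Math., vol. 1874, Springer, 2006, pp.~149--156.

\bibitem{Kote} P.~Kotelenez, \emph{A stopped Doob inequality for
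stochastic convolution integrals and stochastic evolution equations},
Stochastic Anal. Appl. \textbf{2} (1984), 245--265.

\bibitem{LM} Z.~Li and L.~Mytnik, \emph{Strong solutions for stochastic
differential equations with jumps}, Ann. Inst. Henri Poincar\'e Probab.
Stat. \textbf{47} (2011), 1055--1067.

\bibitem{LP} Z.~Li and F.~Pu, \emph{Strong solutions of jump-type
stochastic equations}, Electron. Commun. Probab. \textbf{17} (2012),
arXiv:1205.1085.

\bibitem{M18} C.~Marinelli, \emph{On well-posedness of semilinear
stochastic evolution equations on $L_p$ spaces}, SIAM J. Math. Anal.
\textbf{50} (2018), 2111--2143.

\bibitem{M25} C.~Marinelli, \emph{A note on stochastic semilinear
dissipative evolution equations}, arXiv:2512.18398.

\bibitem{MR} C.~Marinelli and M.~R\"ockner, \emph{Well-posedness and
asymptotic behavior for stochastic reaction-diffusion equations with
multiplicative Poisson noise}, Electron. J. Probab. \textbf{15} (2010),
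arXiv:0903.3299.

\bibitem{MS} C.~Marinelli and L.~Scarpa, \emph{Well-posedness of
monotone semilinear SPDEs with semimartingale noise}, S\'eminaire de
Probabilit\'es LI, Springer, 2022, arXiv:1805.07562.

\bibitem{Sal} M.~Salins, \emph{Global solutions for the stochastic
reaction-diffusion equation with super-linear multiplicative noise and
strong dissipativity}, Electron. J. Probab. \textbf{27} (2022),
arXiv:2107.04459.

\bibitem{SZ} N.~Sapountzoglou and A.~Zimmermann, \emph{Renormalized
solutions for stochastic $p$-Laplace equations with $L^1$-initial data:
the multiplicative case}, arXiv:2102.12414.

\bibitem{XY} J.~Xiong and X.~Yang, \emph{Existence and pathwise
uniqueness to an SPDE driven by $\alpha$-stable colored noise},
Stochastic Process. Appl. \textbf{129} (2019), 2681--2722.

\bibitem{YW} T.~Yamada and S.~Watanabe, \emph{On the uniqueness of
solutions of stochastic differential equations}, J. Math. Kyoto Univ.
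\textbf{11} (1971), 155--167.

\bibitem{YZ} X.~Yang and X.~Zhou, \emph{Pathwise uniqueness for an SPDE
with H\"older continuous coefficient driven by $\alpha$-stable noise},
Electron. J. Probab. \textbf{22} (2017), no.~4, 1--48.

\end{thebibliography}

\end{document}
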